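# Calderón–Zygmund inequalities and density of test functions in positive curvature: the sharp ranges

Claude

*Autonomous unpublished manuscript*

**Abstract.** In every dimension $n\ge2$ we construct one complete manifold of positive sectional curvature on which the $L^p$ Calderón–Zygmund inequality fails for all $p>2$. The failure already occurs in any prescribed Orlicz class beyond $L^2$. For $n\ge3$, on the same manifold, $C_c^\infty$ is not dense in $W^{2,p}$ for any $p>2$. In contrast, density always holds on complete surfaces of nonnegative curvature. This answers questions of Honda, Mari, Rimoldi and Veronelli. We also show that the inequality fails for all $p>2$ on a complete Ricci-flat manifold of each dimension $n\ge4$.

## 1. Introduction

Let $M$ be a complete Riemannian $n$-manifold and let $1<p<\infty$. The Calderón–Zygmund inequality is

$$\|\operatorname{Hess}\varphi\|_{L^p}\le C\big(\|\varphi\|_{L^p}+\|\Delta\varphi\|_{L^p}\big)\qquad\text{for all }\varphi\in C_c^\infty(M).\tag{CZ(p)}$$

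Let $W^{2,p}(M)$ be the space of functions $u$ with $u,|\nabla u|,|\operatorname{Hess}u|\in L^p$, and let $W_0^{2,p}(M)$ be the closure of $C_c^\infty(M)$ in it. CZ($p$) implies $W^{2,p}_0=W^{2,p}$ [P, Prop. 4.7]. Failure of density is therefore a stronger conclusion than failure of CZ($p$).

### Previous results

Under a lower Ricci bound, CZ($p$) holds for $p=2$ (Güneysu–Pigola [GP]) and for $1<p<2$ (Cao–Cheng–Thalmaier [CCT]). It holds for all $p$ if in addition the injectivity radius is positive (Marini–Meda–Pigola–Veronelli [MMPV], extending [GP]). It also holds for all $p$ if the full curvature tensor is bounded (Han–Wang [HW]).

The best counterexamples with curvature bounded below that we know of are the following.

* Marini and Veronelli [MV], building on De Philippis and Núñez-Zimbrón [DN], constructed for each $p>n$ a complete $n$-manifold with $\mathrm{Sec}>0$ on which CZ($p$) fails. The manifold depends on $p$.
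* Honda, Mari, Rimoldi and Veronelli [HMRV] reached each $p>2$ with $\mathrm{Sec}\ge0$ by multiplying a surface from [MV] by a closed manifold. For $n\ge3$ these products are neither positively curved nor contractible.
* For each $p>2$, [HMRV] also gives a manifold with $\mathrm{Sec}\ge-1$ and $W_0^{2,p}\ne W^{2,p}$. The construction uses two ends of finite volume, which cannot occur if $\mathrm{Ric}\ge0$.

The introduction of [HMRV] asks whether density can fail when $\mathrm{Sec}\ge0$, or at least when $\mathrm{Ric}\ge0$. It also asks for contractible counterexamples to CZ($p$) in the range $2<p\le n$.

### New results

**Theorem 1.** Let $n\ge2$ and $0<\eta\le1$. Let $\Phi:[0,\infty)\to[0,\infty)$ be continuous, with $\Phi(t)/t^2\to\infty$ as $t\to\infty$. There is a smooth $f:\mathbb R^n\to\mathbb R$ with $D^2f>0$ and $|Df|<\eta$ whose graph $M\subset\mathbb R^{n+1}$, a complete manifold with $\mathrm{Sec}>0$, has the following properties.

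**(a)** CZ($p$) fails for every $p\in(2,\infty)$. Moreover, there is $u\in C^\infty(M)$ with $u,|\nabla u|,\Delta u\in L^1\cap L^\infty$ such that
$$\int_M\Phi(|\operatorname{Hess}u|)=\infty\qquad\text{and}\qquad|\operatorname{Hess}u|\notin L^p\ \text{ for every }p>2 .$$

**(b)** If $n\ge3$, there is $h\in C^\infty(M)$ with $h\in W^{2,p}(M)\setminus W_0^{2,p}(M)$ for every $p\in(2,\infty)$.

The restriction $n\geq 3$ in (b) is necessary.

**Theorem 2.** On every complete surface with nonnegative Gauss curvature, $W_0^{2,p}=W^{2,p}$ for all $p\in(2,\infty)$.

A two-sided Ricci bound does not restore CZ($p$) either.

**Theorem 3.** For every $n\ge4$ there is a complete Ricci-flat $n$-manifold on which CZ($p$) fails for every $p\in(2,\infty)$.

Combining these theorems with [CCT] and [HW], and recalling that Ric determines the curvature tensor when $n\le3$, we obtain three exact ranges.

**Corollary.** Let $n\ge2$ and $1<p<\infty$.

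1. CZ($p$) holds on every complete $n$-manifold with $\mathrm{Sec}>0$ if and only if $p\le2$.
2. $W^{2,p}_0=W^{2,p}$ on every complete $n$-manifold with $\mathrm{Sec}>0$ if and only if $p\le2$ or $n=2$. The same is true with $\mathrm{Sec}\ge0$ or $\mathrm{Ric}\ge0$ in place of $\mathrm{Sec}>0$.
3. CZ($p$) holds on every complete $n$-manifold with bounded Ricci curvature if and only if $p\le2$ or $n\le3$.

### Method

We take from [MV] the idea of scattering almost conical perturbations over a convex graph, and from [DN] the principle that gradients vanish at cone points. We replace their compactness argument by a quantitative holonomy estimate at the $L^2$ level, and we place the cone points along spheres of codimension two. This forces only selected derivatives of a $W^{2,p}$ function to be small.

In [HMRV], the obstruction to density is that the value of a function is almost conserved along an end. Here the almost conserved quantity is an angular derivative, and this is compatible with infinite volume.

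We use the cut-off functions of Cheeger and Colding [CC, Thm. 6.33]. If $M$ is complete with $\mathrm{Ric}\ge0$, then for every ball $B(x,r)$ there is $\varphi\in C_c^\infty(B(x,2r))$ with

$$0\le\varphi\le1,\qquad\varphi=1\text{ on }B(x,r),\qquad r|\nabla\varphi|+r^2|\Delta\varphi|\le C(n).\tag{1.1}$$

## 2. An estimate on convex surfaces

We identify the graph of $f$ with its domain, equipped with the metric $g=dx^2+df^2$. Euclidean derivatives are written $D$, while $\nabla$ and $\operatorname{Hess}$ refer to $g$. We have

$$\operatorname{Hess}u=D^2u-\frac{Df\cdot Du}{1+|Df|^2}\,D^2f.\tag{2.1}$$

All our graphs satisfy $|Df|\le1$. Hence $dx^2\le g\le2\,dx^2$, and the Riemannian and Lebesgue measures agree up to a factor $\sqrt2$. In Sections 2–4, integrals are taken with respect to Lebesgue measure. If $D^2f>0$, the Gauss equation gives $\mathrm{Sec}>0$.

In this section
$$0<\kappa\le1,\qquad0<\rho\le\tfrac1{20},\qquad\varepsilon=\rho^2e^{-1/\rho^2},\qquad Q=[-\tfrac{\pi\rho}2,\tfrac{\pi\rho}2]^2,$$
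and $B_s\subset\mathbb R^2$ is the disc of radius $s$ centered at $0$.

**Lemma 2.1.** Let $F$ be smooth near $Q$, with $|DF|\le1$ and $D^2F>0$. Suppose that $D^2F\ge\frac{\kappa\rho}{4\varepsilon}I$ on $B_\varepsilon$. Let $u$ be smooth near $Q$, and put $H=|\operatorname{Hess}u|$, computed on the graph of $F$. Then, with an absolute constant $C$,
$$\int_Q|Du|^2\le C\rho^2\log\frac1\rho\int_QH^2+C\kappa^{-4}\int_{B_{\rho^2}}H^2 .$$

*Proof.* Put $N=|\nabla u|$, so that $|DN|\le\sqrt2H$ almost everywhere by Kato's inequality. Let $m(s)$ be the mean of $N$ over $\partial B_s$, and let $J=\int_{B_{\rho^2}}H^2$.

By the Gauss–Bonnet theorem, parallel transport around $\partial B_s$ is a rotation by the angle
$$\alpha(s)=\int_{B_s}\frac{\det D^2F}{(1+|DF|^2)^{3/2}} .$$
The map $DF$ is injective on $B_s$ and takes values in the unit disc, so $\alpha(s)\le\pi$. For $s\ge\varepsilon$, the hypothesis on $B_\varepsilon$ gives $\alpha(s)\ge\kappa^2\rho^2/16$.

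Comparing $\nabla u(y)$ with its parallel transport around the circle, we get for every $y\in\partial B_s$
$$2\sin\frac{\alpha(s)}2\;N(y)\le\sqrt2\int_{\partial B_s}H .$$
By Cauchy–Schwarz,
$$m(s)^2\le C\kappa^{-4}\rho^{-4}\,s\int_{\partial B_s}H^2\qquad(\varepsilon\le s\le\rho^2).$$
Integrate against $ds/s$ over $[\varepsilon,\rho^2]$. Since $\log(\rho^2/\varepsilon)=\rho^{-2}$, some $s_0\in[\varepsilon,\rho^2]$ satisfies $m(s_0)^2\le C\kappa^{-4}\rho^{-2}J$.

For $0<a\le b\le\rho$, radial integration and Cauchy–Schwarz give
$$|m(b)-m(a)|^2\le C\log\frac ba\int_{B_b}H^2 .$$
Applying this on $[s_0,\rho^2]$ and on $[\rho^2,\rho]$, we obtain
$$m(\rho)^2\le C\kappa^{-4}\rho^{-2}J+C\log\frac1\rho\int_QH^2 .$$
Finally, the Poincaré and trace inequalities on a square give, after scaling, $\int_Q|N-m(\rho)|^2\le C\rho^2\int_Q|DN|^2$. The lemma follows because $|Du|\le\sqrt2N$. ∎

The next function has an almost conical point at each point of a fine lattice, while its Hessian is bounded below independently of $\rho$.

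**Lemma 2.2.** There is a smooth $\pi\rho\mathbb Z^2$-periodic function $w$ on $\mathbb R^2$ with
$$0<w\le2\kappa\rho^2,\qquad|Dw|\le\kappa\rho,\qquad D^2w\ge-\kappa I,\qquad w\|D^2w\|\le3\rho^2,$$
and $D^2w\ge\frac{\kappa\rho}{4\varepsilon}I$ on $B_\varepsilon$.

*Proof.* Let $\tau=\varepsilon/\rho\le1/20$, $G(y)=(\sin y_1,\sin y_2,\tau)$ and $\psi=|G|$. Then $0<\psi\le2$ and $|D\psi|\le1$. For a unit vector $\xi$,
$$D^2\psi(\xi,\xi)=\frac{|DG\,\xi|^2-\psi^{-2}(G\cdot DG\,\xi)^2}{\psi}+\frac{G\cdot D^2G(\xi,\xi)}{\psi}.$$
The first term lies in $[0,1/\psi]$ and the second lies in $[-1,1]$. Thus $D^2\psi\ge-I$ and $\psi\|D^2\psi\|\le3$.

The third component of $DG\,\xi$ vanishes, so $(G\cdot DG\,\xi)^2\le(\psi^2-\tau^2)|DG\,\xi|^2$. For $|y|\le\tau$ we have $\psi^2\le2\tau^2$ and $|DG\,\xi|\ge\cos\tau$. Hence
$$D^2\psi(\xi,\xi)\ge\frac{\cos^2\tau}{2\sqrt2\,\tau}-1\ge\frac1{4\tau}\qquad(|y|\le\tau).$$
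Take $w(y)=\kappa\rho^2\psi(y/\rho)$. ∎

## 3. The building block

Fix $n,\eta,\Phi$ as in Theorem 1, and set
$$f_0(x)=\frac\eta2\sqrt{1+|x|^2}.$$
Then $|Df_0|<\eta/2$, and $D^2f_0$ is positive definite and bounded. Let $(r,\theta)$ be polar coordinates in the $(x_1,x_2)$-plane, so that $\partial_\theta=x_1\partial_2-x_2\partial_1$. On $\{x_1>0\}$ we take $\theta=\arctan(x_2/x_1)$.

Given a graph metric and a bounded open set $\Omega$, put
$$\mathcal E_\Omega(u)=1+\int_\Omega\Big(|\nabla u|^2+|\operatorname{Hess}u|^2+\Phi(|\operatorname{Hess}u|)\Big).$$

**Proposition 3.1.** Let $\Omega$ be a bounded open set with $\overline\Omega\subset\{x_1>0\}$. Let $k\in\{2,\dots,n\}$ and $\delta>0$. There is $v\in C_c^\infty(\Omega)$ such that $f=f_0+v$ satisfies $D^2f>0$, $|Df|<\eta$, and the following.

(i) For every $u\in C^\infty(\mathbb R^n)$, with $\mathcal E_\Omega$ computed on the graph of $f$,
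$$\int_\Omega\big(|x\cdot Du|+|\partial_ku|\big)\le\delta\,\mathcal E_\Omega(u)^{1/2}.$$

(ii) If $k\ge3$, each of $|\partial_\theta f|$, $|\partial_\theta^2f|$ and $|\partial_\theta f|\,\|D^2f\|$ is at most $1$.

*Proof.* **Coordinates.** Write $x=y_1z+y_2e_k$, where $y_1>0$ and $z$ lies in the unit sphere of $e_k^\perp$. If $n=2$, this sphere consists of two points. The map $y=(y_1,y_2)$ is smooth near $\overline\Omega$. We have $dx=y_1^{n-2}\,dy\,dz$, and this density is bounded above and away from zero on $\Omega$.

The function $f_0$ depends only on $y$. Also $x\cdot Du=y\cdot D_yu$ and $\partial_ku=\partial_{y_2}u$. For (i), it therefore suffices to obtain, for a prescribed $\delta'>0$,
$$\int_\Omega|D_yu|\le\delta'\,\mathcal E_\Omega(u)^{1/2}.\tag{3.1}$$

**The perturbation.** Choose a compact set $K\subset\Omega$ with $|\Omega\setminus K|\le\delta'^2/8$. Choose $\chi\in C_c^\infty(\Omega)$ with $0\le\chi\le1$ and $\chi=1$ on an open neighborhood $O$ of $K$. With $w$ from Lemma 2.2, set
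$$v(x)=\chi(x)\,w(y(x)).$$
The product and chain rules give $D^2v\ge-C_0\kappa I$ and $|Dv|\le C_0\rho$, where $C_0$ is independent of $\kappa$ and $\rho$. Fix $\kappa$ so small that $D^2f_0>C_0\kappa I$ on $\overline\Omega$. Then $D^2f>0$, and $|Df|<\eta$ for small $\rho$. From now on, constants may depend on $\Omega,\chi,\kappa$, but not on $\rho$ or $u$.

**Proof of (ii).** If $k\ge3$, then $\partial_\theta y=0$. Hence $\partial_\theta f=w\,\partial_\theta\chi$ and $\partial_\theta^2f=w\,\partial_\theta^2\chi$. Also $\|D^2f\|\le C(1+\|D^2w\|)$ on $\Omega$. By Lemma 2.2, all three quantities in (ii) are $O(\rho^2)$.

**Proof of (i).** A *cell* is a set of the form $(Q+a)\times\{z\}$ in the coordinates $(y,z)$, with $a\in\pi\rho\mathbb Z^2$. For small $\rho$, every cell that meets $K$ lies in $O$. On such a cell the function
$$F(y)=f(y_1z+y_2e_k)=\tfrac\eta2\sqrt{1+|y|^2}+w(y)$$
satisfies the hypotheses of Lemma 2.1, after translation by $a$.

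On $O$ the function $f$ depends only on $y$, so $Df\in\operatorname{span}(z,e_k)$. By (2.1), the Hessian of $u(\cdot,z)$ on the graph of $F$ is then the restriction of $\operatorname{Hess}u$ to this plane. Its norm is at most $H:=|\operatorname{Hess}u|$.

For each $z$, apply Lemma 2.1 to the cells meeting $K$ and sum. Then integrate in $z$. This gives
$$\int_K|D_yu|^2\le C\rho^2\log\frac1\rho\int_\Omega H^2+C\int_EH^2,$$
where $E\subset\Omega$ is the union of the central discs of radius $\rho^2$ of these cells.

Each disc occupies the fraction $\rho^2/\pi$ of its cell, so $|E|\le C\rho^2$. Splitting $E$ according to whether $H^2\le1/\rho$, we get
$$\int_EH^2\le C\rho+\Big(\sup_{t^2\ge1/\rho}\frac{t^2}{\Phi(t)}\Big)\int_\Omega\Phi(H).$$
Thus $\int_K|D_yu|^2\le o(1)\,\mathcal E_\Omega(u)$ as $\rho\to0$, uniformly in $u$. For small $\rho$ it follows that $\int_K|D_yu|\le\frac{\delta'}2\mathcal E_\Omega(u)^{1/2}$. On the rest of $\Omega$,
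$$\int_{\Omega\setminus K}|D_yu|\le\sqrt2\,|\Omega\setminus K|^{1/2}\,\mathcal E_\Omega(u)^{1/2}\le\tfrac{\delta'}2\,\mathcal E_\Omega(u)^{1/2}.$$
This proves (3.1). ∎

## 4. Proof of Theorem 1

Replacing $\Phi(t)$ by $\min\{\Phi(t),t^2\log(e+t)\}$, we may assume that
$$t^2+\Phi(t)\le C_p(1+t^p)\qquad\text{for every }p>2.\tag{4.1}$$

For integers $j\ge j_0:=2n+2$, let
$$\Omega_j=\{x:\ x_1>0,\ \ j<r<j+1,\ \ |x_i|<3\text{ for }2\le i\le n\}.$$
These sets are disjoint, form a locally finite family, lie in $\{x_1>5\}$, and have uniformly bounded volumes.

If $n=2$, put $k(j)=2$. If $n\ge3$, define $k(j)\in\{3,\dots,n\}$ for every integer $j$ by $k(j)\equiv j\pmod{n-2}$.

Let $0<\delta_j\le4^{-j}$. For $n\ge3$, a further smallness condition, depending only on $n$ and $j$, is imposed in (4.7). Let $v_j$ be given by Proposition 3.1 for $(\Omega_j,k(j),\delta_j)$. Set
$$f=f_0+\sum_{j\ge j_0}v_j,$$
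and let $M$ be its graph. Then $f$ is smooth, $D^2f>0$ and $|Df|<\eta$. Writing $\mathcal E_j=\mathcal E_{\Omega_j}$, we have for every smooth $u$
$$\int_{\Omega_j}\big(|x\cdot Du|+|\partial_{k(j)}u|\big)\le\delta_j\,\mathcal E_j(u)^{1/2}.\tag{4.2}$$

### Proof of (a)

Let $\varphi_j$ be the cut-off (1.1) for the geodesic ball of radius $1/8$ centered at $(j+\frac12)e_1$. It is supported in $\Omega_j$ and equals $1$ on a Euclidean ball of radius $1/16$. Integration along lines parallel to $e_{k(j)}$ gives
$$\int_{\Omega_j}|\partial_{k(j)}\varphi_j|\ge c(n)>0.$$

The functions $\varphi_j$, $|\nabla\varphi_j|$ and $\Delta\varphi_j$ are bounded in $L^1\cap L^\infty$, uniformly in $j$. By Bochner's formula and $\mathrm{Ric}\ge0$, the integrals $\int|\operatorname{Hess}\varphi_j|^2$ are also uniformly bounded.

Put $u=\sum_j2^{-j}\varphi_j$. Then $u,|\nabla u|,\Delta u\in L^1\cap L^\infty$, and (4.2) gives
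$$c\,2^{-j}\le4^{-j}\Big(C+\int_{\Omega_j}\Phi(|\operatorname{Hess}u|)\Big)^{1/2}.$$
Hence $\int_{\Omega_j}\Phi(|\operatorname{Hess}u|)\to\infty$. By (4.1), $\int_{\Omega_j}|\operatorname{Hess}u|^p\to\infty$ for each $p>2$. In particular $\|\operatorname{Hess}\varphi_j\|_{L^p}\to\infty$, so the sequence $\varphi_j$ violates CZ($p$). ∎

### Proof of (b)

Let $n\ge3$.

**Step 1: the function $h$.** Let $\zeta_0\in C^\infty(\mathbb R)$ vanish on $(-\infty,1]$ and equal $1$ on $[2,\infty)$. Let $\zeta_1\in C_c^\infty((-4,4))$ equal $1$ on $[-3,3]$. Put
$$h(x)=\theta\,\zeta_0(x_1)\prod_{i=2}^n\zeta_1(x_i),$$
extended by zero. It is supported in the tube $[1,\infty)\times[-4,4]^{n-1}$, where $|h|+|Dh|+|D^2h|\le C/x_1$.

Near any point outside $\bigcup_j\Omega_j$ we have $f=f_0$, so (2.1) gives $|\operatorname{Hess}h|\le C/x_1$ at such points of the tube. On $\Omega_j$ we have $h=\theta$ and $Df\cdot D\theta=r^{-2}\partial_\theta f$. There (2.1) and Proposition 3.1(ii) give $|\operatorname{Hess}h|\le C/r^2$, with $C$ independent of $j$. Therefore $h\in W^{2,p}(M)$ for every $p>1$.

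**Step 2: averaged angular derivatives.** Use the coordinates
$$x=r(\cos\theta,\sin\theta,s_3,\dots,s_n).$$
In them,
$$dx=r^{n-1}\,dr\,d\theta\,ds,\qquad r\,\partial_ru=x\cdot Du,\qquad\partial_{s_k}u=r\,\partial_ku.\tag{4.3}$$

For $3\le k\le n$, let $i_k(j)$ be the largest integer $i\le j$ with $k(i)=k$. Then $i_k(j)>j-n>j/2$. Put
$$I_j=(j,j+1),\qquad W_j=\prod_{k=3}^n\Big(-\frac1{i_k(j)},\frac1{i_k(j)}\Big).$$
These boxes have two properties:

* $W_{j+1}\subset W_j$, and the two boxes differ only in the factor with index $k(j+1)$.
* For $i\in\{j,j+1\}$, the set $\{r\in I_i,\ 0\le\theta\le1/j,\ s\in W_j\}$ lies in $\Omega_i$, because $2(j+2)/j<3$.

For smooth $u$, let $A_j(\theta)$ be the mean of $u(r,\theta,s)$ over $I_j\times W_j$ with respect to $dr\,ds$. Define the linear functional
$$\ell_j(u)=A_j'(0).$$
It depends only on $u|_{\Omega_j}$, and $\ell_j(h)=1$.

**Step 3: comparison of $\ell_j$ and $\ell_{j+1}$.** Put $Z=A_{j+1}-A_j$ and $S=(\mathcal E_j(u)+\mathcal E_{j+1}(u))^{1/2}$. In this step $C_j$ denotes constants depending *only on $n$ and $j$*. In particular, they do not depend on the numbers $\delta_i$ or the perturbations $v_i$.

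Let $\tilde A_j(\theta)$ be the mean of $u$ over $I_{j+1}\times W_j$. The fundamental theorem of calculus in the variables $r$ and $s_{k(j+1)}$ gives
$$|\tilde A_j-A_j|\le C_j\int_{(j,j+2)\times W_j}|\partial_ru|\,dr\,ds,$$
$$|A_{j+1}-\tilde A_j|\le C_j\int_{I_{j+1}\times W_j}|\partial_{s_{k(j+1)}}u|\,dr\,ds .$$
Integrating in $\theta$ and using (4.2) and (4.3), we obtain
$$\int_0^{1/j}|Z|\,d\theta\le C_j(\delta_j+\delta_{j+1})\,S.\tag{4.4}$$

For fixed $(r,s)$, consider the curve $c(\theta)=(x,f(x))\in M\subset\mathbb R^{n+1}$. Proposition 3.1(ii) gives $|c'|,|c''|\le r+1$. Hence
$$|\partial_\theta^2u|=\big|\operatorname{Hess}u(c',c')+\langle\nabla u,c''\rangle\big|\le(r+1)^2\big(|\operatorname{Hess}u|+|\nabla u|\big).$$
It follows that
$$\|A_j''\|_{L^2(0,1/j)}+\|Z''\|_{L^2(0,1/j)}\le C_jS.\tag{4.5}$$

Every $Y\in C^2([0,\gamma])$ satisfies
$$|Y'(0)|\le4\gamma^{-2}\int_0^\gamma|Y|+\gamma^{1/2}\|Y''\|_{L^2(0,\gamma)}.\tag{4.6}$$
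Indeed, $4\gamma^{-2}\int_0^{\gamma/2}\big(Y(t+\frac\gamma2)-Y(t)\big)dt$ is an average of values of $Y'$, and the last term of (4.6) bounds the oscillation of $Y'$.

Fix $C_j$ so that (4.4) and (4.5) hold. Choose $\gamma_j\in(0,1/j]$ with $C_j\gamma_j^{1/2}\le2^{-j-1}$. We require of the numbers $\delta_j$ that
$$4C_j\gamma_j^{-2}(\delta_j+\delta_{j+1})\le2^{-j-1}\qquad\text{for all }j\ge j_0.\tag{4.7}$$
Each $\delta_j$ occurs in at most two of these conditions, whose coefficients depend only on $n$ and $j$. So they can be arranged before $f$ is constructed. Applying (4.6) to $Z$ with $\gamma=\gamma_j$ now gives
$$|\ell_{j+1}(u)-\ell_j(u)|\le2^{-j}\big(\mathcal E_j(u)+\mathcal E_{j+1}(u)\big)^{1/2}.\tag{4.8}$$

**Step 4: conclusion.** Fix $p>2$, and let $u$ be smooth with $\|u\|_{W^{2,p}}\le1$. By (4.1), $\mathcal E_j(u)\le C(n,p)$ for all $j$. Applying (4.5) and (4.6) to $A_{j_0}$ gives $|\ell_{j_0}(u)|\le C(n,p)$. Summing (4.8) and using linearity, we find
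$$\sup_j|\ell_j(u)|\le C(n,p)\,\|u\|_{W^{2,p}}\qquad\text{for all }u\in C^\infty\cap W^{2,p}(M).$$
If $\varphi\in C_c^\infty(M)$, then $\ell_j(h-\varphi)=1$ for large $j$. Therefore $\|h-\varphi\|_{W^{2,p}}\ge1/C(n,p)$, and $h\notin W_0^{2,p}(M)$. ∎

## 5. Surfaces: proof of Theorem 2

The compact case is trivial. In the flat case CZ($p$) holds [HW], and hence so does density. In the remaining case $M$ is diffeomorphic to $\mathbb R^2$ by Cohn-Vossen's theorem, and we orient it.

Fix $p>2$. In this section balls and integrals are Riemannian, and constants may depend on $M$ and $p$. We use three known facts.

**(F1)** The measure is doubling, $|B(x,r)|\le\pi r^2$ for all $r$, and $|B(x,r)|\ge cr^2$ for $r\le10$. This follows from the Bishop–Gromov inequality and the theorem of Croke and Karcher [CK] that $\inf_x|B(x,1)|>0$ on a complete surface of nonnegative curvature.

**(F2)** For $q>2$ and locally Lipschitz $v$,
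$$\operatorname*{osc}_{B(x,r)}v\le C_q\,r\Big(\frac1{|B(x,5r)|}\int_{B(x,5r)}|\nabla v|^q\Big)^{1/q}.$$
This is the Morrey inequality [HK, Thm. 5.1]. It applies by Bishop–Gromov and Buser's Poincaré inequality [Bu].

**(F3)** For $a,b\in C_c^\infty(M)$, we have $\|da\|_{L^p}+\|db\|_{L^p}\le C\|da-*db\|_{L^p}$. Indeed, by Bakry's theorem [Ba], $\mathcal R=d(-\Delta)^{-1/2}$ is bounded on $L^s$ for all $1<s<\infty$. So $\mathcal R\mathcal R^*$ is bounded on $L^p$. This operator is the $L^2$ projection onto the closure of $dC_c^\infty$, and it sends $da-*db$ to $da$.

Smooth functions are dense in $W^{2,p}$ (see [P, §3]), so we fix $u\in C^\infty\cap W^{2,p}$. We will find a scale $R(x)$ below which good cut-offs exist and at which a Hardy inequality holds.

**Step 1: the scale.** Call $B(x,r)$, with $r\le1$, *good* if it carries a smooth unit vector field $e$ with
$$r^{p-2}\int_{B(x,r)}|\nabla e|^p\le1.$$
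Let $R(x)\in(0,1]$ be the supremum of the radii of good balls centered at $x$. If $B(x,r)$ is good and $0<r'\le r-d(x,x')$, then $B(x',r')$ is good. Hence $R$ is $1$-Lipschitz, and $B(x,r)$ is good whenever $r<R(x)$.

**Step 2: a Hardy inequality.** Put $N=|\nabla u|$ and $G=N+|\operatorname{Hess}u|$. We claim that
$$\int_M(N/R)^p\le C\int_MG^p.\tag{5.1}$$

Let $r=2R(x)$ and $B=B(x,r)$. Then
$$\inf_BN^p\le Cr^{p-2}\int_BG^p.$$
For $r>1$ this follows from (F1). For $r\le1$ it holds with $C=1$. Otherwise the field $e=\nabla u/N$, which satisfies $|\nabla e|\le G/N$, would make $B$ good. Applying (F2) to $N$, we deduce
$$N(x)^p\le CR(x)^{p-2}\int_{B(x,10R(x))}G^p.\tag{5.2}$$

Given $x$, let $x^*$ minimize the proper continuous function $R(\cdot)+d(x,\cdot)/20$. Minimality gives
$$B(x^*,10R(x^*))\subset B(x,20R(x)),\qquad R\ge\tfrac12R(x^*)\ \text{ on }B(x^*,10R(x^*)).$$
Fix $q\in(2,p)$, and let $\mathcal M$ be the Hardy–Littlewood maximal operator. Apply (5.2) at $x^*$, and estimate $|N(x)-N(x^*)|$ by (F2). This yields
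$$\frac{N(x)^p}{R(x)^p}\le C\,\mathcal M(G^q)(x)^{p/q}+\frac C{R(x)^p}\int_{B(x,20R(x))}R(y)^{p-2}G(y)^p\,dy .$$

By the maximal theorem, the integral of the first term is at most $C\int G^p$. In the second term, $d(x,y)<20R(x)$ implies $R(y)+d(x,y)\le41R(x)$. By (F1) and $p>2$,
$$\int_M\big(R(y)+d(x,y)\big)^{-p}\,dx\le CR(y)^{2-p}.$$
Fubini's theorem now proves (5.1).

**Step 3: a partition of unity.** By the Vitali covering lemma, there are balls $B_i=B(x_i,r_i)$ with $r_i=R(x_i)/100$ that cover $M$ and such that the balls $\frac15B_i$ are disjoint. On $50B_i$ we have $50r_i\le R\le150r_i$. So if $50B_i$ meets $50B_l$, their radii agree up to a factor $3$. By doubling, each $50B_i$ meets at most $C$ of the balls $50B_l$.

Let $\varphi_i$ be the cut-off (1.1) for $B_i$. The ball $2B_i$ is good, so it carries an oriented orthonormal frame $e_1,e_2$ with $|\nabla e_2|=|\nabla e_1|$ and $\|\nabla e_1\|_{L^p(2B_i)}\le Cr_i^{2/p-1}$.

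Put $a=e_1\varphi_i$ and $b=e_2\varphi_i$. Up to errors bounded by $|\nabla e_1||\nabla\varphi_i|$, the forms $da$ and $db$ equal $\operatorname{Hess}\varphi_i(e_1,\cdot)$ and $\operatorname{Hess}\varphi_i(e_2,\cdot)$. By symmetry of the Hessian,
$$|da-*db|\le|\Delta\varphi_i|+2|\nabla e_1||\nabla\varphi_i|.$$
Thus (F3) gives $\|\operatorname{Hess}\varphi_i\|_{L^p}\le Cr_i^{2/p-2}$. Consequently the partition of unity $\psi_i=\varphi_i/\sum_l\varphi_l$ satisfies
$$\operatorname{supp}\psi_i\subset2B_i,\qquad|\nabla\psi_i|\le C/r_i,\qquad\|\psi_i\|_{W^{2,p}}^p\le Cr_i^{2-2p}.\tag{5.3}$$

**Step 4: approximation.** Put $u_i=u(x_i)$ and
$$\mu_i=\int_{50B_i}\big(|u|^p+(N/R)^p+|\operatorname{Hess}u|^p\big).$$
By (5.1), $\sum_i\mu_i<\infty$. By (F1) and (F2),
$$\big(\operatorname*{osc}_{10B_i}u\big)^p\le Cr_i^{2p-2}\mu_i,\qquad|u_i|^p\,|B_i|\le C\mu_i.\tag{5.4}$$
The same facts give $|u(x)|\le C\|u\|_{W^{1,p}(B(x,5))}$, so $u\to0$ at infinity.

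For $\lambda>0$ let $T_\lambda(t)=\max\{-\lambda,\min\{t,\lambda\}\}$. Decompose
$$u=\sum_i\psi_i\,(u-u_i)+\sum_i\psi_i\,(u_i-T_\lambda u_i)+v_\lambda,\qquad v_\lambda=\sum_i\psi_i\,T_\lambda u_i .$$
By (5.3) and (5.4), $\|\psi_i(u-u_i)\|_{W^{2,p}}^p\le C\mu_i$. By bounded overlap, the first series converges in $W^{2,p}$, so its sum lies in $W_0^{2,p}$. The second sum is finite, because $u\to0$ at infinity.

It remains to show that $v_\lambda\to0$ in $W^{2,p}$ as $\lambda\to0$. On $B_i$,
$$v_\lambda=T_\lambda u_i+\sum_l\psi_l\,(T_\lambda u_l-T_\lambda u_i).$$
At most $C$ indices $l$ contribute, and each has $x_l\in10B_i$. Since $T_\lambda$ is $1$-Lipschitz and fixes $0$, (5.3) and (5.4) give $\|v_\lambda\|^p_{W^{2,p}(B_i)}\le C\mu_i$, uniformly in $\lambda$. For each fixed $i$ this norm tends to $0$, because $|T_\lambda|\le\lambda$. Dominated convergence for the sum over $i$ completes the proof. ∎

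## 6. Ricci-flat manifolds: proof of Theorem 3

We use the Gibbons–Hawking construction [GH] with infinitely many centers, as introduced by Anderson, Kronheimer and LeBrun [AKL]. Let $A\subset\mathbb R^3$ satisfy $\sum_{a\in A}(1+|a|)^{-1}<\infty$, and put
$$V(x)=1+\sum_{a\in A}\frac1{2|x-a|}.$$
The construction gives a smooth hyperkähler, hence Ricci-flat, $4$-manifold $X$ and a smooth proper map $P:X\to\mathbb R^3$. The fiber over each point of $A$ is a point. Over $\mathbb R^3\setminus A$, the map $P$ is a circle bundle with a connection form $\omega$ of period $2\pi$ and curvature $*dV$, and
$$g=V\,dx^2+V^{-1}\omega^2.$$
Since $V\ge1$, the proper map $P$ is $1$-Lipschitz, so $X$ is complete. For functions pulled back from $\mathbb R^3$,
$$|\nabla u|=V^{-1/2}|Du|,\qquad\Delta_gu=V^{-1}\Delta_{\mathbb R^3}u,\qquad\int_Xu=2\pi\int_{\mathbb R^3}uV\,dx.\tag{6.1}$$

**The centers.** For $m\in\{2,4,8,\dots\}$, put
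$$c_m=m^4e_1,\qquad A_m=c_m+m^{-4}\{0,\dots,m-1\}^3,\qquad A=\bigcup_mA_m .$$
The cluster $A_m$ consists of $m^3$ points in $B(c_m,2m^{-3})$. The summability condition holds because $\sum_m m^3/m^4<\infty$ over dyadic $m$. For the same reason, the other clusters contribute at most an absolute constant to $V$ on $U_m=B(c_m,4m^{-3})$. Therefore
$$V\ge\frac{m^6}{12}\ \text{ on }U_m,\qquad\int_{U_m}V\,dx\le Cm^{-3}.\tag{6.2}$$

**The test functions.** Fix $\phi\in C_c^\infty(B(0,4))$ with $\phi(x)=x_1$ on $B(0,3)$. Let $u_m\in C_c^\infty(X)$ be the pullback of $\phi(m^3(x-c_m))$. By (6.1) and (6.2), $|u_m|+|\Delta u_m|\le C$, and
$$\|u_m\|_{L^p}^p+\|\Delta u_m\|_{L^p}^p\le Cm^{-3}.\tag{6.3}$$

**The Hessian.** Fix $a\in A_m$. Write $d=|x-a|$ and $V=\frac1{2d}+W$. The function $W$ is positive and harmonic on $B(a,m^{-4})$, and
$$W(a)\le C+m^4\sum_{\nu\in\mathbb Z^3,\ 0<|\nu|<2m}|\nu|^{-1}\le Cm^6 .$$
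By Harnack's inequality and the gradient estimate, $W\le Cm^6$ and $|DW|\le Cm^{10}$ on $B(a,m^{-4}/2)$. Hence, for large $m$ and $0<d\le m^{-6}$,
$$V\le\frac Cd,\qquad|DV|\ge\frac1{2d^2}-Cm^{10}\ge\frac1{4d^2}.$$
In this region $|\nabla u_m|=m^3V^{-1/2}$, so Kato's inequality gives
$$|\operatorname{Hess}u_m|\ge\big|\nabla|\nabla u_m|\big|=\frac{m^3|DV|}{2V^2}\ge c\,m^3 .$$

The $m^3$ sets $P^{-1}(B(a,m^{-6}))$, $a\in A_m$, are disjoint. Each has volume at least $cm^{-12}$, since $V\ge1/(2d)$. Thus $\|\operatorname{Hess}u_m\|_{L^p}^p\ge c\,m^{3p-9}$. Together with (6.3), this gives
$$\frac{\|\operatorname{Hess}u_m\|_{L^p}^p}{\|u_m\|_{L^p}^p+\|\Delta u_m\|_{L^p}^p}\ge c\,m^{3(p-2)}\longrightarrow\infty\qquad\text{for every }p>2 .$$
This proves the theorem for $n=4$.

For $n>4$, take $X\times\mathbb R^{n-4}$ and the functions $u_m\beta$, with a fixed nonzero $\beta\in C_c^\infty(\mathbb R^{n-4})$. Since $|\operatorname{Hess}(u_m\beta)|\ge|\beta|\,|\operatorname{Hess}u_m|$ and $\Delta(u_m\beta)=\beta\Delta u_m+u_m\Delta\beta$, the same ratio diverges. ∎
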